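\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Strong amenability of compactly generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frisch, Tamuz and Vahidi Ferdowsi asked whether the strong amenability of a topological group is decided by the existence of precompact conjugacy classes in its quotients. We show that it is not: the stabilizer of an end of a regular tree is a counterexample. We then identify the exceptions among compactly generated locally compact groups. Up to a compact normal subgroup, such a group is strongly amenable if and only if each of its non-trivial quotients either has a non-trivial precompact conjugacy class, or is a group of tree automorphisms that fixes an end and has positive Hausdorff dimension.
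\end{abstract}

\maketitle

\section{Introduction}

A {\em flow} of a locally compact group $G$ is a continuous action on a non-empty compact Hausdorff space. It is {\em proximal} if the orbit closure of every pair of points meets the diagonal. The group is {\em strongly amenable} if all its proximal flows have fixed points, or equivalently if its universal minimal proximal flow $\partial_pG$ is a point. These notions are due to Glasner~\cite{G76}, who showed that the property lies between nilpotency and amenability.

Frisch, Tamuz and Vahidi Ferdowsi~\cite{FTV} proved that a countable discrete group is strongly amenable exactly when each of its non-trivial quotients has a non-trivial finite conjugacy class. Glasner, Tsankov, Weiss and Zucker~\cite{GTWZ} added that a countable group with no such class acts freely on $\partial_pG$. It is asked in~\cite{FTV} whether the characterization extends to topological groups, with precompact classes in place of finite ones. Proximal flows of non-discrete groups have been studied in~\cite{G83,MNT,DG}, and Lie groups with the related Choquet--Deny property were recently classified in~\cite{BF}.

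We answer this question for compactly generated locally compact groups. The answer is negative, because of one family of groups. Call an element {\em bounded} if its conjugacy class is precompact, and call $G$ {\em ICC} if it is non-trivial and its only bounded element is the identity. Let $T$ be the $(d+1)$-regular tree, $d\geq2$, and fix an end of $T$, so that each vertex has one parent and $d$ children. A {\em tree group} is a group isomorphic to a closed vertex-transitive subgroup of $\Aut(T)$ that fixes this end. Tree groups are compactly generated, amenable and ICC; see~\cite{CKW,CCMT} for background. Let $W$ be a vertex stabilizer, and let $W^{(n)}$ be the permutation group it induces on the $d^n$ descendants of that vertex in generation $n$. The {\em dimension} of the tree group is
$$\lim_{n}\ d^{-n}\log|W^{(n)}|.$$
Up to normalization, this is the Hausdorff dimension of $W$ acting on the rooted tree of descendants~\cite{AV}.

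\begin{maintheorem}\label{thm:main}
For a compactly generated locally compact group $G$, the following are equivalent.
\begin{enumerate}
\item $G/K$ is strongly amenable for some compact normal subgroup $K$.
\item Every ICC quotient of $G$ is a tree group of positive dimension.
\end{enumerate}
When they hold, $G$ has a closed, compactly generated normal subgroup $R$ of polynomial growth such that $G/R$ is trivial or is a tree group of positive dimension.
\end{maintheorem}

In particular, (2) characterizes strong amenability itself when $G$ has no non-trivial compact normal subgroup. The theorem rests on the following dichotomy.

\begin{maintheorem}\label{thm:free}
Let $G$ be a compactly generated, amenable, ICC locally compact group. If $G$ is a tree group of positive dimension, then its action on $\partial_pG$ is not faithful. In all other cases this action is free.
\end{maintheorem}

It follows that positivity of the dimension does not depend on the choice of the tree. The simplest exception already behaves unlike any discrete group.

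\begin{corollary}\label{cor:P}
Let $P$ be the full stabilizer in $\Aut(T)$ of an end.
\begin{enumerate}
\item $P$ is ICC and strongly amenable.
\item $P\times P$ is not strongly amenable. If $d$ is prime, neither is the cocompact subgroup $\Q_d\rtimes\Z$ of $P$.
\item The universal minimal proximal flow of $\Aut(T)$ is the space of ends $\partial T$.
\end{enumerate}
\end{corollary}

The group $P$ has exponential growth and carries random walks with non-trivial Poisson boundary~\cite{CKW}. So strong amenability and the Choquet--Deny property, which coincide for countable groups~\cite{FHTV}, differ for locally compact ones.

\subsection*{Compact extensions}
Without compact generation, the criterion proposed in~\cite{FTV} fails in the other direction as well. Let $\widehat\Q$ be the compact dual of $\Q$. Every element of $\widehat\Q\rtimes\Q^*$ is bounded. Yet the transitive affine action of this group on $\widehat\Q$ is proximal, since the positive multiples of any element of a compact group accumulate at $0$. Thus a compact extension of a strongly amenable group need not be strongly amenable. We do not decide whether this can happen for a compactly generated group, that is, whether one may always take $K$ trivial in Theorem~\ref{thm:main}. Nor do we classify the groups that are not compactly generated.

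\section{Overview of the proofs}

Quotients are always by closed normal subgroups. We write $m$ for a left Haar measure, and define the homomorphism $w\colon G\to\R_{>0}$ by $m(gAg^{-1})=w(g)m(A)$. We fix a compact symmetric generating neighborhood $B(1)$ of the identity, put $B(r)=B(1)^r$, and use the associated left-invariant word metric. A set is {\em $r$-separated} if its distinct points are more than $r$ apart. Note that $m(B(r))\leq e^{O(r)}$, and that the number of points of a $1$-separated set in a ball is bounded in terms of the radius.

Suppose that $W$ is a compact open subgroup of $G$ and that $t\in G$ satisfies
\begin{equation}\label{eq:tree}
W\lneq tWt^{-1},\qquad G=N\rtimes\langle t\rangle,\quad\text{where } N=\bigcup_{j}t^jWt^{-j}.
\end{equation}
Declaring $gtW$ to be the parent of $gW$ makes $G/W$ a tree, and so $G$ is a tree group modulo a compact normal subgroup. Conversely, every compact extension of a tree group has this form.

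\subsection{Elements that act trivially}
For discrete groups, the only obstruction to a faithful minimal proximal flow is a finite conjugacy class. Here is its direct analogue.

\begin{lemma}\label{lem:equi}
Let $k\in G$ be bounded, and suppose that $G$ acts equicontinuously on the closure $C$ of its conjugacy class. Then $k$ acts trivially on every minimal proximal flow $X$.
\end{lemma}
\begin{proof}
The set $\{(c,x)\in C\times X: cx=x\}$ is closed and invariant. It is non-empty because each pair $(x,kx)$ is proximal. Minimal distal flows are disjoint from minimal proximal ones~\cite[II.1.3]{G76}, so this set is all of $C\times X$.
\end{proof}

Non-unimodular groups can have a second obstruction.

\begin{definition}
A compact subset $C$ of a totally disconnected group $G$ is {\em evanescent} if, for every open subgroup $V$ and every $\theta>0$, there is a $k\in C$ for which the set
$$\{a\in G : w(a)\geq\theta,\ a^{-1}ka\notin V\}$$
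is precompact.
\end{definition}

\begin{proposition}\label{prop:evanescent}
Let $G$ be compactly generated and totally disconnected, and let $C\subset G$ be evanescent. In every minimal proximal flow of $G$, some element of $C$ acts trivially.
\end{proposition}

\subsection{A toy example}
Consider $k\in P$ that moves only the descendants of one vertex. Such a $k$ moves finitely many vertices above any given level of the tree, and so $\{k\}$ is evanescent. Suppose that $k$ acts non-trivially on a minimal flow of colorings of $T$. Starting from a coloring $x$, we can go down the tree and use conjugates of $k$ to create a disagreement with $x$ in every large ball. Later moves never undo earlier ones, so the resulting coloring is not proximal to $x$. This is the idea behind Proposition~\ref{prop:evanescent}.

The elements $k$ as above generate a dense subgroup of $N=\ker w$. Hence $N$ acts trivially on $\partial_pP$, and since $P/N=\Z$, the group $P$ is strongly amenable.

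In a general tree group we have no such elements to start from. Evanescent sets can nevertheless be obtained from positive dimension alone.

\begin{proposition}\label{prop:positive}
Let $G$ be totally disconnected, and suppose that its quotient by a compact normal subgroup is a tree group of positive dimension. Then $G$ has an evanescent set that does not contain the identity.
\end{proposition}

\subsection{Zero entropy and witness sets}
The construction of~\cite{FTV} uses a union bound over the translates of a finite set $F$. In a non-discrete group, the number of essentially different translates is governed by the measure of
$$U_F=\bigcap_{a\in F\cup\{e\}}aUa^{-1},$$
where $U$ is a neighborhood of the identity. This suggests the following condition.

\begin{definition}
$G$ has {\em zero entropy} if for every identity neighborhood $U$ and every $C>0$ there are an integer $L\geq1$ and a $1$-separated set $F\subset B(L)$ with $|F|\geq CL$ and $m(U_F)\geq e^{-L}$.
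\end{definition}

The next proposition is the main structural step. It produces a tree from the failure of this condition.

\begin{proposition}\label{prop:entropy}
A compactly generated, amenable, ICC group either has zero entropy or is a tree group of positive dimension.
\end{proposition}

\begin{definition}
Let $U\subset B(1)$ be a symmetric identity neighborhood. An $r$-separated set $S\subset G$ is an {\em $(r,U)$-witness set} if there is an $L$ such that, for all $g,h\in G$, some $a\in B(L)$ satisfies $ga,ha\in SU$.
\end{definition}

\begin{proposition}\label{prop:witness}
A compactly generated ICC group of zero entropy has $(r,U)$-witness sets for all $r$ and $U$.
\end{proposition}

\begin{proposition}\label{prop:flow}
If a compactly generated ICC group $G$ has $(r,U)$-witness sets for all $r$ and $U$, then it acts freely on $\partial_pG$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
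The first assertion follows from Propositions~\ref{prop:evanescent} and~\ref{prop:positive}. The second follows from Propositions~\ref{prop:entropy}, \ref{prop:witness} and~\ref{prop:flow}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:P}]
We saw above that $P$ is strongly amenable. It is ICC because a bounded element of a tree group moves all vertices a bounded distance, and hence fixes every end.

The group $P\times P$ is amenable and ICC. It contains a discrete copy of $\Z^2$, so it is not a tree group, and Theorem~\ref{thm:free} applies. The tree group $\Q_d\rtimes\Z$ has $|W^{(n)}|=d^n$. It therefore has zero entropy by Lemma~\ref{lem:dimzero} below, and Propositions~\ref{prop:witness} and~\ref{prop:flow} apply.

A cocompact subgroup acts proximally on every proximal flow of the ambient group. So $P$ fixes a point in each minimal proximal flow of $\Aut(T)$. That flow is then a factor of $\Aut(T)/P=\partial T$, which is itself minimal and proximal.
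\end{proof}

\subsection{From ICC quotients to all groups}
Call a closed normal subgroup $R$ of $G$ {\em thin} if there is a chain $1=R_0\leq\dots\leq R_n=R$ of closed normal subgroups of $G$ in which each factor is either compact, or is a group $\R^a\times\Z^b$ on which $G$ acts through a relatively compact group of automorphisms. By Losert's structure theory~\cite{L}, such an $R$ has polynomial growth, it has a largest compact normal subgroup, and its quotient by that subgroup is a Lie group.

\begin{proposition}\label{prop:thin}
If $G$ is compactly generated and all its ICC quotients are tree groups, then $G$ has a thin normal subgroup $R$ such that $G/R$ is trivial or a tree group.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). An ICC quotient of $G$ is a quotient of $G/K$. It is therefore strongly amenable, and in particular amenable. Theorem~\ref{thm:free} now gives (2).

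Assume (2), and let $R$ be given by Proposition~\ref{prop:thin}. This proves the last assertion of the theorem. Let $K$ be the largest compact normal subgroup of $R$, and let $X$ be a minimal proximal flow of $G/K$. We show that $X$ is a point.

The factors $R_iK/R_{i-1}K$ are Lie groups, and we claim that they act trivially on $X$, one after another. For the abelian factors this is Lemma~\ref{lem:equi}. For a compact Lie factor $A$, apply that lemma three times: to the torsion elements of the central torus of $A^0$, which are dense in it and have finite classes; to the remaining semisimple quotient of $A^0$, whose automorphism group is compact; and to the finite group $A/A^0$. Thus $X$ is a flow of $G/R$, which we may assume to be a tree group, written as in~\eqref{eq:tree}.

Let $H$ be the quotient of $G/R$ that acts faithfully on $X$, and keep the names $W,N,t$ for the images in $H$. If $W\neq tWt^{-1}$, then $w(t)>1$ and $H$ satisfies~\eqref{eq:tree}. By (2), $H$ is then a compact extension of a tree group of positive dimension, and Propositions~\ref{prop:evanescent} and~\ref{prop:positive} contradict faithfulness.

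So $N=W$ is profinite and $H/N$ is cyclic. It follows that $X/N$ is a point, and that $\langle t\rangle$ acts proximally on $X$ and fixes a point. Hence $X=N/L$ for a closed subgroup $L$ normalized by $t$. Suppose that $L\neq N$. Choose an open normal subgroup $U$ of $N$ with $LU\neq N$, and put $U'=\bigcap_it^iUt^{-i}$. Then $N/U'$ is a group shift over a finite group, so its $t$-periodic points are dense~\cite{K}. The factor $N/LU'$ of $X$ thus has two distinct $t$-periodic points, contradicting proximality.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:evanescent}}
Let $X$ be a minimal flow on which every element of $C$ acts non-trivially. We find a pair that is not proximal.

The functions fixed by an open subgroup are dense in $C(X)$. By compactness of $C$, there are a continuous $f\colon X\to\R^p$, invariant under an open subgroup $V$, and finitely many non-empty open subsets of $X$, such that each $k\in C$ satisfies $\|f(kx)-f(x)\|>2$ throughout one of these subsets. By minimality there is then a finite $\Phi\subset G$ such that
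\begin{equation}\label{eq:Phi}
\max_{c\in\Phi}\|f(kc^{-1}x)-f(c^{-1}x)\|>2\quad\text{for all }k\in C,\ x\in X.
\end{equation}
Let $\theta=\min w(\Phi^{-1}\Phi)$. Choose $k\in C$ and a compact set $Q$ such that $z^{-1}kz\in V$ whenever $w(z)\geq\theta$ and $z\notin Q$. Choose $r$ with $\Phi Q\Phi^{-1}\subset B(r)$, and let $\mathcal B$ be a maximal $r$-separated subset of $G$.

Fix $x\in X$. We claim that there is a $y\in X$ such that, for all $b\in\mathcal B$,
\begin{equation}\label{eq:differ}
\max_{a\in b\Phi}\|f(a^{-1}y)-f(a^{-1}x)\|\geq1.
\end{equation}
By compactness it suffices to treat finitely many $b$. Start with $y=x$ and go through them in order of decreasing $w(b)$. At the step for $b$, use~\eqref{eq:Phi} to find $a\in b\Phi$ such that $f(a^{-1}y)$ and $f(ka^{-1}y)$ differ by more than $2$. One of the points $y$ and $aka^{-1}y$ satisfies~\eqref{eq:differ} at $a$, and we take it as the new $y$.

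Suppose that a later step uses $a'\in b'\Phi$. Then $z=a'^{-1}a$ lies outside $Q$ and has $w(z)\geq\theta$, so
$$f(a^{-1}a'ka'^{-1}y)=f(z^{-1}kz\,a^{-1}y)=f(a^{-1}y).$$
Thus earlier steps are not undone, and the claim follows.

Every $g\in G$ is within distance $r$ of $\mathcal B$. So all the pairs $(g^{-1}x,g^{-1}y)$ lie in the set of $(x',y')$ such that $\|f(u^{-1}x')-f(u^{-1}y')\|\geq1$ for some $u\in B(r)\Phi$. This set is closed and misses the diagonal. \qed

\subsection{Proof of Proposition~\ref{prop:positive}}
Write $G$ as in~\eqref{eq:tree}, with $G/W$ the given tree, and put $W_j=t^jWt^{-j}$. Level $j$ of the tree is $N/W_j$. Let $K_j$ be its pointwise stabilizer.

For subgroups $M,U\leq W_n$ with $U$ open, let $M[n,U]$ be the permutation group that $M$ induces on $W_n/U$. Suppose that $M,U\leq W_0$, that $0\leq n\leq n'$, and that $M$ is normal in $W_{n'}$. Then $W_{n'}/U$ is a union of $d^{n'-n}$ translates of $W_n/U$, each preserved by $M$, and so
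\begin{equation}\label{eq:sub}
\log|M[n',U]|\leq d^{n'-n}\log|M[n,U]|.
\end{equation}
Hence, for $M\leq K_0$ normal in $N$, the sequence $d^{-n}\log|M[n,U]|$ decreases to a limit $h(M,U)$. We will use the fact that a decreasing sequence of compact groups eventually induces the same group on a finite set as its intersection does.

\medskip\noindent{\em Step 1: $\beta=h(K_0,W_{-1})$ is positive.}
Let $J_j$ be the normal core of $W_0$ in $W_j$. The kernel of $W^{(j+1)}\to W^{(j)}$ is isomorphic to $J_j[j,W_{-1}]$; write its order as $\exp(\beta_jd^j)$. By~\eqref{eq:sub} the sequence $\beta_j$ is non-increasing. So the dimension exists, and equals $\lim_j\beta_j/(d-1)$. The groups $J_j$ decrease to $K_0$, so~\eqref{eq:sub} also gives $\beta\geq\lim_j\beta_j>0$. Conjugating by powers of $t$, we get
\begin{equation}\label{eq:layer}
\log|K_{-j}[n,W_{-j-1}]|\geq\beta d^{n+j}\qquad(n,j\geq0).
\end{equation}
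Fix $\ell$ such that $(\log s)/s<\beta/(2d)$ for all $s\geq2^\ell$. We will show that the compact set $K_0\setminus W_{-\ell}$ is evanescent.

\medskip\noindent{\em Step 2: if $D\leq K_0[n,W_{-\ell}]$ is normalized by $W_n$ and has index less than $\exp(\beta d^n/2)$, then $D$ is not abelian.}
By~\eqref{eq:layer}, for each $0\leq j<\ell$ some element of $D$ is trivial on $W_n/W_{-j}$ but not on $W_n/W_{-j-1}$. Since $W_n$ normalizes $D$ and is transitive on these sets, the $D$-orbits in each of them have equal size, and this size at least doubles from one level to the next. So the orbits in $W_n/W_{-\ell}$ have a common size $s\geq2^\ell$. If $D$ were abelian, we would have
$$\log|D|\leq d^{n+\ell}(\log s)/s<\beta d^{n+\ell-1}/2.$$
But~\eqref{eq:layer} with $j=\ell-1$ gives $\log|D|\geq\beta d^{n+\ell-1}-\beta d^n/2\geq\beta d^{n+\ell-1}/2$.

\medskip\noindent{\em Step 3: fixing the high levels.}
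Replacing $V$ by a conjugate $t^{-j}Vt^j$, it is enough to verify evanescence for $\theta=1$. We may also assume that $V\leq W_{-\ell}$ and that $V$ is normal in $W_0$. Put $V_j=t^jVt^{-j}$. We need a $k\in K_0\setminus W_{-\ell}$ that lies in $gV_jg^{-1}$ for all $(g,j)$ outside a compact subset of $N\times\Z_{\geq0}$.

Let $\eta=\beta/10$, and choose $J\geq0$ with $\sum_{j>J}d^{-j}\log[W_0:V]\leq\eta$. Define
$$M_{n'}=K_0\cap\bigcap_{J<j\leq n'}\ \bigcap_{g\in W_{n'}}gV_jg^{-1},\qquad M=\bigcap_{n'}M_{n'}.$$
The inner intersection involves at most $d^{n'-j}$ groups, each meeting $K_0$ with index at most $[W_0:V]$. So $[K_0:M_{n'}]\leq\exp(\eta d^{n'})$. Apply~\eqref{eq:sub} to $M_{n'}$ and let $n'\to\infty$. This gives
$$\log|M[n,W_{-\ell}]|\geq(h(K_0,W_{-\ell})-\eta)d^n\qquad(n\geq0).$$
Let $U=\bigcap_{0\leq j\leq J}V_j$ and $h=h(M,U)$. We can now fix $n$ so large that
\begin{equation}\label{eq:n}
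\big[K_0[n,W_{-\ell}]:M[n,W_{-\ell}]\big]\leq e^{2\eta d^n}\quad\text{and}\quad\log|M[n,U]|\leq(h+\eta)d^n.
\end{equation}
It suffices to find a $k\in M$ that has finite support on $N/U$ and acts non-trivially on $N/W_{-\ell}$. Indeed, $M$ is normal in $N$, so an $N$-conjugate of $k$ will then be as required.

\medskip\noindent{\em Step 4: a commutator with finite support.}
The translates of $E=W_n/U$ partition $N/U$ into finite {\em cells}, each preserved by $M$. For a set $A$ of cells other than $E$, let $D_A\leq M[n,U]$ be the group induced on $E$ by those elements of $M$ that are trivial on all cells outside $A\cup\{E\}$. Choose $A$ at random, including each cell independently with probability $1/2$. We claim that
\begin{equation}\label{eq:half}
\mathbb E\log|D_A|\geq(h-\eta)d^n.
\end{equation}

To see this, take $n'>n$ and select each cell of $W_{n'}/U$ other than $E$ independently with probability $s$. Let $\varphi_{n'}(s)$ be the expected logarithm of the order of the group induced on $E$ by the pointwise stabilizer in $M$ of the selected cells. Now order all the cells of $W_{n'}/U$ by independent uniform labels, and compute $|M[n',U]|$ along the resulting chain of stabilizers. Since $W_{n'}$ is transitive on these cells, we obtain
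$$\int_0^1\varphi_{n'}(s)\,ds=d^{n-n'}\log|M[n',U]|\geq hd^n.$$
The function $\varphi_{n'}$ is non-increasing and at most $(h+\eta)d^n$. Hence $\varphi_{n'}(1/2)\geq(h-\eta)d^n$, and~\eqref{eq:half} follows by letting $n'\to\infty$.

Let $\mathcal D$ be the group generated by all $D$ with $\mathbb P[D_A=D]>0$. It is normalized by $W_n$. By~\eqref{eq:n} and~\eqref{eq:half}, its image in $K_0[n,W_{-\ell}]$ has index at most $e^{4\eta d^n}$, so this image is not abelian by Step 2. Hence there are two such groups $D,D'$, possibly equal, with elements $\sigma\in D$ and $\sigma'\in D'$ that do not commute on $W_n/W_{-\ell}$.

By martingale convergence, there are a finite set $I$ of cells and two subsets $A_0,A_0'\subset I$ with
$$\mathbb P[D_A=D\mid A\cap I=A_0]>\tfrac12,\qquad\mathbb P[D_A=D'\mid A\cap I=A'_0]>\tfrac12.$$
Complementation outside $I$ preserves the distribution of $A$. So there are sets $A,A'$, disjoint outside $I$, with $D_A=D$ and $D_{A'}=D'$. Take $g,g'\in M$ that induce $\sigma,\sigma'$ and are supported on $A\cup\{E\}$ and $A'\cup\{E\}$ respectively. As in Bochert's classical argument for permutation groups, $k=[g,g']$ is trivial on every cell outside $I\cup\{E\}$. It is not trivial on $W_n/W_{-\ell}$. \qed

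\subsection{Proof of Proposition~\ref{prop:entropy}}
Let $G$ be compactly generated, amenable and ICC. Then $G$ has no non-trivial compact normal subgroup. We first deal with two easy cases.

\begin{lemma}\label{lem:connected}
If the identity component $G^0$ is non-trivial, then $G$ has zero entropy.
\end{lemma}
\begin{proof}
The largest compact normal subgroup of $G^0$ is trivial, so $G^0$ is a Lie group~\cite{MZ}. It is amenable and non-compact, so its solvable radical is non-trivial. The last non-trivial term of the closed derived series of the radical is a subgroup $A\cong\R^k$ that is normal in $G$.

Let $F_n$ be the set of points of norm at most $n$ in a fixed $1$-separated lattice of $A$. If $k\geq2$, then $|F_n|\geq cn^2$ and $F_n\subset B(O(n))$. If $k=1$, then by ICC some element of $G$ strictly dilates $A$, so $|F_n|\geq cn$ and $F_n\subset B(O(\log n))$.

By the Gleason--Yamabe theorem~\cite{MZ}, any identity neighborhood $U$ contains $\pi^{-1}(U_0)$, where $\pi$ maps an open subgroup of $G$ onto a Lie group with compact kernel and $U_0$ is an identity neighborhood in that group. Since $A$ is abelian and normal, $\operatorname{Ad}\pi(a)$ is an affine function of $a\in A$, so it has norm $O(n)$ on $F_n$. Thus $m(U_{F_n})\geq n^{-O(1)}$. Take $L$ to be a constant multiple of $n$ if $k\geq2$, and of $\log n$ if $k=1$.
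\end{proof}

\begin{lemma}\label{lem:dimzero}
A tree group of dimension zero has zero entropy.
\end{lemma}
\begin{proof}
We may take $U$ to be the pointwise stabilizer of the ball of radius $r$ around a vertex $o$. For each descendant of $o$ in generation $n\geq r$, choose a group element taking $o$ to it. These elements have length $O(n)$, and a fixed proportion of them form a $1$-separated set $F$. The group $U_F$ contains $U\cap\ker(W\to W^{(n+r)})$, whose measure is $\exp(-o(d^n))$.
\end{proof}

From now on $G$ is totally disconnected. Fix a compact open subgroup $V$, and let $\Omega=G/V$, with base point $o$, carry a connected $G$-invariant graph structure of finite degree $\Delta$. Write $G_F$ for the pointwise stabilizer of $F\subset\Omega$. Define the {\em weight} of a vertex by $w(gV)=w(g)$, so that $m(G_x)=w(x)m(V)$. The subgroup $N=\ker w$ is open, amenable and unimodular, and contains every compact subgroup of $G$. Let $\Omega_1=N/V$ be the set of vertices of weight $1$.

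Call $V$ {\em cheap} if for every $\eps>0$ there is a finite $F\ni o$ with
$$1+\diam F+\log[V:G_F]\leq\eps|F|.$$
If every $V$ is cheap then $G$ has zero entropy, because a proportion of the points of $F$ that depends only on $V$ has $1$-separated representatives in $G$. By Lemma~\ref{lem:dimzero}, it remains to prove that either $V$ is cheap or $G$ is a tree group.

If $G$ is not unimodular, let $K$ be the pointwise stabilizer of $\{x:w(x)>1\}$. For a compact subgroup $M$, let
$$h(M)=\inf_E\frac{\log[M:M\cap G_E]}{|E|},$$
where $E$ ranges over the finite non-empty subsets of $\Omega_1$. Note that $[M:M\cap G_E]$ is the size of the $M$-orbit of the tuple $E$. By compactness, for a decreasing family of compact groups this size is eventually that of their intersection. Lemmas~\ref{lem:cheap} and~\ref{lem:tree} below will complete the proof.

We use amenability in the following form~\cite{EG}. For every compact $Q\ni e$ and $\delta>0$, there is a compact $F$ of positive right Haar measure such that the right Haar measure of $FQ$ is at most $1+\delta$ times that of $F$. The right Haar measure of $gV$ is proportional to $w(g)$. We also use a version of Shearer's inequality.

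\begin{lemma}\label{lem:shearer}
Let $E\subset\Omega_1$ and $F^\circ\subset F\subset\Omega$ be finite and non-empty, and let $r_x\geq0$ for $x\in F$. Suppose that whenever $gE$ meets $F^\circ$, we have $gE\subset F$ and $\sum_{x\in gE}r_x\leq\eta|E|$. Then $\sum_{x\in F^\circ}r_x\leq\eta|F|$.
\end{lemma}
\begin{proof}
For $y\in E$ and $x\in\Omega$, the set $\{g:gy=x\}$ has measure $m(V)$. So the set of $g$ such that $gE$ meets $F^\circ$ has measure at most $|F|m(V)$. The integral of $\sum_{x\in gE}r_x$ over this set is at least $|E|m(V)\sum_{x\in F^\circ}r_x$.
\end{proof}

\begin{lemma}\label{lem:cheap}
If $G$ is unimodular, or if $h(K)=0$, then $V$ is cheap.
\end{lemma}
\begin{proof}
Let $B^+(x,s)$ be the set of vertices within distance $s$ of $x$ that have weight at least $w(x)$, and let $v(s)$ be its size. We claim that $\limsup v(s)/s=\infty$. If $G$ is unimodular and this fails, then $\Omega$ has linear growth. By Trofimov's theorem~\cite{T}, $G$ then has a compact open normal subgroup with virtually nilpotent quotient, contradicting ICC. If $G$ is not unimodular, every vertex has a neighbor whose weight is larger by a fixed factor $q>1$. So there is a $y$ within distance $j$ of $x$ with $w(y)=q^jw(x)$. The orbit $G_yx$ has at least $q^j$ points and lies in $B^+(x,2j)$. This proves the claim.

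Fix $\eps>0$. We choose an even $r$ with $r/v(r/2)<\eps$, and an $R\geq r$, as follows.
\begin{itemize}
\item In the non-unimodular case, $h(K)=0$ gives finite non-empty sets $E\subset\Omega_1$ and $E'\subset\{w>1\}$ with $\log[G_{E'}:G_{E'\cup E}]\leq\eps|E|$. Take $r\geq\diam(E\cup E')$ and $R=r$.
\item In the unimodular case, take $R$ such that any element that moves every point of $B^+(o,R)$ by at most $2r$ fixes $o$. Such an $R$ exists because the elements that move $o$ by a distance in $[1,2r]$ form a compact set, and by ICC each of them moves some vertex by more than $2r$.
\end{itemize}

Let $\delta=\eps/r$. By amenability there is a finite non-empty $F_0\subset\Omega$ whose $R$-neighborhood $F_1$ has total weight at most $1+\delta$ times that of $F_0$. The total weight of a set $A$ is $\int_0^\infty|A\cap\{w>c\}|\,dc$. So for some $c$ we have
$$0<|F_1\cap\{w>c\}|\leq(1+\delta)|F_0\cap\{w>c\}|.$$
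Split $F_1\cap\{w>c\}$ into components, joining points at distance at most $r$. One component $F$ satisfies $|F|\leq(1+\delta)|F^\circ|$, where $F^\circ=F\cap F_0$. In both cases $B^+(x,R)\subset F$ for all $x\in F^\circ$. In particular $|F|>r/\eps$.

Let $Z$ be a maximal $r$-separated subset of $F$; after a translation, $o\in Z$. The sets $B^+(z,r/2)$, for $z\in Z\cap F^\circ$, are disjoint subsets of $F$. So
$$|Z|\leq|F|/v(r/2)+\delta|F|\leq2\eps|F|/r.$$
Any two points of $Z$ are joined by a chain in $Z$ with steps at most $3r$. Hence $Z$ lies in a connected set $Y$ with $|Y|\leq6\eps|F|$, and
$$1+\diam F\leq9\eps|F|,\qquad\log[V:G_Y]\leq6\eps|F|\log\Delta.$$

Order $F$ by decreasing weight. Let $r_x$ be the logarithm of the size of the orbit of $x$ under the pointwise stabilizer of $Y$ and all earlier points. Then $\log[G_Y:G_{Y\cup F}]=\sum_xr_x$. Since $x$ is within distance $r$ of $Y$, we always have $r_x\leq r\log\Delta$. So the points outside $F^\circ$ contribute at most $\eps|F|\log\Delta$.

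In the unimodular case, $G_Y$ moves each point of $F$ by at most $2r$, so $r_x=0$ on $F^\circ$. In the other case, if $gE$ meets $F^\circ$ then $gE\cup gE'\subset F$, and all of $gE'$ precedes $gE$. Thus $\sum_{x\in gE}r_x\leq\eps|E|$, and by Lemma~\ref{lem:shearer} the points of $F^\circ$ contribute at most $\eps|F|$. Altogether $\log[V:G_F]\leq(1+7\log\Delta)\eps|F|$.
\end{proof}

\begin{lemma}\label{lem:tree}
If $G$ is not unimodular and $h(K)>0$, then $G$ is a tree group.
\end{lemma}
\begin{proof}
We begin with a stabilization argument in the spirit of Willis~\cite{W}. Let $(M_c)$ be an increasing family of non-trivial compact subgroups, indexed by a $w(G)$-invariant set of positive reals, such that $gM_cg^{-1}=M_{w(g)c}$. These groups normalize each other. The index $n(c)=[M_c:M_c\cap V]$ is unbounded, since otherwise $\bigcup M_c$ would be a precompact normal subgroup.

Fix $g\in G$ and put $V'=V\cap gVg^{-1}$. The index of $M_c\cap V'$ in $M_c\cap V$ is non-decreasing in $c$ and bounded, so it is eventually constant. The same holds for its index in $M_c\cap gVg^{-1}$. It follows that for all large $c$ and all $c'>c$,
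\begin{equation}\label{eq:stable}
(M_{c'}\cap V)M_c=(M_{c'}\cap V')M_c=(M_{c'}\cap gVg^{-1})M_c.
\end{equation}
Taking indices in $M_{c'}$ gives
\begin{equation}\label{eq:ratio}
n(c')/n(c)=n(c'/w(g))/n(c/w(g)).
\end{equation}

\medskip\noindent{\em Step 1: $w(G)$ is cyclic.}
Let $M_c$ be the pointwise stabilizer of $\{w>c\}$, for all $c>0$. The discontinuities of $s\mapsto n(e^s)$ form a locally finite set that is unbounded above. By~\eqref{eq:ratio}, this set is eventually periodic with period $\log w(g)$, for every $g$ with $w(g)>1$. Two rationally independent periods would produce infinitely many discontinuities in a bounded interval. So the finitely generated group $w(G)$ is cyclic, and $G=N\rtimes\langle t\rangle$ with $w(t)>1$.

\medskip\noindent{\em Step 2: an open subgroup that is eventually normalized.}
Consider the closed subgroups $M\leq K$ that are normalized by $N$ and satisfy $t^{-1}Mt\leq M$ and $h(M)\geq h(K)$. This family contains $K$ and is closed under intersections of chains. Let $M$ be a minimal member; it is non-trivial. Put
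$$M_j=t^jMt^{-j},\qquad L_j=(M_j\cap V)M_{j-1}.$$
By~\eqref{eq:stable} with $g=t$, we have $L_j=tL_{j-1}t^{-1}$ for all large $j$. So $L_j=t^jLt^{-j}$ for all large $j$, where $L$ is a fixed open subgroup of $M$ containing $M_{-1}$. It is a proper subgroup, because $n$ is unbounded. By~\eqref{eq:stable} again, each $g\in N$ normalizes $L_j$ for all large $j$. Let $W'$ be the normalizer of $L$ in $N$, which is open. We have shown that
\begin{equation}\label{eq:contract}
\text{each }g\in N\text{ lies in }t^jW't^{-j}\text{ for all large }j.
\end{equation}

\medskip\noindent{\em Step 3: $W'$ is compact.}
Let $M'=\bigcap_{a\in N}aLa^{-1}$. Then $t^{-1}M't\leq M_{-1}\leq M'\lneq M$, so $h(M')<h(M)$ by minimality. Choose a finite $E\subset\Omega_1$ with $\log[M':M'\cap G_E]=\eta|E|$ and $\eta<h(M)$. Choose a finite $A\subset N$ such that $L'=\bigcap_{a\in A}aLa^{-1}$ also has $\log[L':L'\cap G_E]=\eta|E|$.

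Suppose that $W'$ is not compact. Given $\delta>0$, take a compact $Q\subset W'$ with $m(Q)\geq2m(V)/\delta$. For a finite $F^\circ\subset\Omega_1$, put
$$\mathcal G=\{g\in N:gE\cap F^\circ\neq\emptyset\},\qquad F=\mathcal GE.$$
Since $N$ is amenable and unimodular, we can choose a non-empty $F^\circ$ with $|F|\leq(1+\delta)|F^\circ|$ and $m(\mathcal GAQ)\leq2m(V)|F^\circ|$. Distinct conjugates $gLg^{-1}$ give disjoint sets $gQ$. So as $g$ ranges over $\mathcal GA$ there are at most $\delta|F^\circ|$ such conjugates. Let $M^\circ$ be their intersection.

Order $F$ with $F^\circ$ first. Let $r_x$ be the logarithm of the size of the orbit of $x$ under the stabilizer in $M^\circ$ of all earlier points. For $g\in\mathcal G$ we have $M^\circ\leq gL'g^{-1}$, and hence $\sum_{x\in gE}r_x\leq\eta|E|$. Lemma~\ref{lem:shearer} gives
$$h(M)|F^\circ|\leq\log[M:M^\circ]+\sum_{x\in F^\circ}r_x\leq\big(\delta\log[M:L]+(1+\delta)\eta\big)|F^\circ|.$$
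This is false for small $\delta$, so $W'$ is compact.

\medskip
Finally, let $W=\bigcap_{j\geq0}t^jW't^{-j}$. This group is compact and $W\leq tWt^{-1}$. By~\eqref{eq:contract}, $N=\bigcup_jt^jWt^{-j}$. So $W$ is open by the Baire category theorem, and $W\neq tWt^{-1}$ since $w(t)>1$. Thus~\eqref{eq:tree} holds. As $G$ has no non-trivial compact normal subgroup, it is a tree group.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:witness}}
We adapt two ideas of~\cite{FTV}: selecting the local maxima of random labels, and packing with blocks of two sizes.

Fix $r\geq1$ and $U$, and choose a symmetric open identity neighborhood $O$ with $O^4\subset U$. Let $\Lambda\subset G$ be maximal subject to $\lambda^{-1}\lambda'\notin O$ for distinct $\lambda,\lambda'\in\Lambda$. For each $g\in G$ choose $\lambda(g)\in\Lambda$ with $g\in\lambda(g)O$. There is a bound $D$ on the number of points of $\Lambda$ in a ball of radius $r$. Give the points of $\Lambda$ independent uniform labels, and let $S$ consist of those whose label is the largest within distance $r$. Then $S$ is $r$-separated. Each point belongs to $S$ with probability at least $1/D$, and these events are independent for points more than $2r$ apart.

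By ICC and compactness, there is a finite $E\ni e$ such that each $k\in G$ has a conjugate $b^{-1}kb$, with $b\in E$, outside the compact set $B(2r+2)\setminus O$. Apply zero entropy to $O_E$ and a large constant $C$, obtaining $F$ and $L$. As $C\to\infty$ also $L\to\infty$, so we may assume that $L\geq r$ and $E\subset B(L)$.

Fix $g,h\in G$. For each $a\in F$ choose $a'\in aE$ such that $k=(ga')^{-1}ha'$ lies either in $O$ or outside $B(2r+2)$. In the first case, let $\mathcal E_a$ be the event that $\lambda(ga')\in S$. In the second, let it be the event that both $\lambda(ga')$ and $\lambda(ha')$ are in $S$. In either case $\mathcal E_a$ has probability at least $D^{-2}$, and implies that $ga',ha'\in SO^2$.

The event $\mathcal E_a$ depends only on the labels within a bounded distance of $ga$ and $ha$. Since $F$ is $1$-separated, a fixed proportion of these events are independent. So they all fail with probability at most $e^{-c|F|}$, where $c>0$ does not depend on $g$, $h$ or $C$.

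Let $O'=(O_E)_F$. Since $m(O')\geq e^{-L}$, the ball $B(100L)$ is covered by at most $e^{c'L}$ sets $gO'^2$, with $c'$ independent of $C$. Replacing $g$ by an element of $gO'^2$ multiplies each $ga'$ on the right by an element of $O^2$. If $C>2c'/c$, a union bound therefore yields an $r$-separated set $S$ such that
\begin{equation}\label{eq:local}
\text{for all }g,h\in B(100L)\text{ there is an }a\in B(2L)\text{ with }ga,ha\in SU.
\end{equation}

To pass to all of $G$, let $\mathcal B$ be a maximal $201L$-separated subset of $G$, and let $\mathcal C$ be a maximal $7L$-separated subset of $G\setminus\mathcal BB(104L)$. The set
$$S'=\mathcal B\,(S\cap B(100L))\ \cup\ \mathcal C\,(S\cap B(3L))$$
is $r$-separated. Call $p\in G$ {\em good} if $S'\supset pu^{-1}(S\cap uB(3L))$ for some $u\in B(100L)$. The points of $\mathcal BB(97L)$ and of $\mathcal C$ are good, and every point is within $7L$ of one of them.

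Given $g,h\in G$, multiply both on the right by an element of $B(201L)$ so that $g$ lands in $\mathcal B$. Then multiply both by an element of $B(7L)$ so that $h$ becomes good. Now both points are good, and~\eqref{eq:local}, applied to the two corresponding elements $u$, moves them simultaneously into $S'U$. So $S'$ is an $(r,U)$-witness set. \qed

\subsection{Proof of Proposition~\ref{prop:flow}}
A compactly generated group with no non-trivial compact normal subgroup is second countable, by the Kakutani--Kodaira theorem. Let $U_0,U_1,\dots\subset B(1)$ be a decreasing basis of compact symmetric identity neighborhoods. Fix $r_0\geq1$. Recursively, choose a $(4r_j,U_j)$-witness set $S_j$ with constant $L_j$, and put
$$\ell_j=L_j+2r_j+1,\qquad r_{j+1}=20\ell_j.$$
We build a proximal flow of subsets of $G$ out of nested balls, in the manner of the ``toast'' constructions of~\cite{GJKS}.

A {\em tile} of level $j$ is a ball $sB(r_j)$ with a marked center $s$, and its {\em double} is $sB(2r_j)$. For $A\subset G$ we define families of tiles $\mathcal T_n(A)$, starting with $\mathcal T_{-1}(A)=\emptyset$. Let $S_n(A)$ be the set of $s\in S_n$ with $sB(2r_n)\subset A$. The family $\mathcal T_n(A)$ consists of
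\begin{itemize}
\item the tiles of level $n$ centered at the points of $S_n(A)$,
\item the translated family $s\,\mathcal T_{n-1}(B(r_n))$, for each $s\in S_n(A)$, and
\item the family $\mathcal T_{n-1}(A\setminus S_n(A)B(r_n))$.
\end{itemize}
Let $Z_n$ be the set of centers of the level $0$ tiles in $\mathcal T_n(G)$. Say that a set {\em crosses} a tile if it meets both the tile and its complement. The following properties hold by induction on $n$.
\begin{enumerate}
\item[(a)] The double of each tile of $\mathcal T_n(A)$ lies in $A$, is disjoint from the other tiles of the same level, and crosses no tile of higher level.
\item[(b)] For each $j$ there is a finite set $P_j$ such that $Z_n\cap sB(r_j)=sP_j$ for every level $j$ tile $sB(r_j)$ of $\mathcal T_n(G)$.
\item[(c)] If $j\leq n$ and $D\subset A$ crosses no tile of $\mathcal T_n(A)$ of level above $j$, then there is a $b\in G$ such that every $s\in bS_j$ with $sB(2r_j)\subset D$ is the center of a level $j$ tile.
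\end{enumerate}

\begin{lemma}\label{lem:meet}
For each $j$ there is an $R_j$ with the following property. For all $n,n'\geq j$ and $g,h\in G$, there are $a\in B(R_j)$ and centers $s,s'$ of level $j$ tiles of $\mathcal T_n(G)$ and $\mathcal T_{n'}(G)$ such that $ga\in sU_j$ and $ha\in s'U_j$.
\end{lemma}
\begin{proof}
Call a tile {\em large} if its level is above $j$. A set of diameter at most $r_{j+1}$ that meets a large tile lies in its double. By (a), it therefore crosses at most one large tile.

Let $\ell\leq3\ell_j$. If $gB(\ell)$ crosses a large tile, move $g$ by $2\ell$ steps along a geodesic towards the center of that tile. The new ball of radius $\ell$ lies inside the tile. It also lies inside $gB(3\ell)$, which crosses no other large tile. So in all cases there is an $a\in B(2\ell)$ such that $gaB(\ell)$ crosses no large tile.

Apply this first to $g$ and $\mathcal T_n(G)$ with $\ell=3\ell_j$, obtaining $a_1$. Then apply it to $ha_1$ and $\mathcal T_{n'}(G)$ with $\ell=\ell_j$, obtaining $a_2$. Neither $ga_1a_2B(\ell_j)$ nor $ha_1a_2B(\ell_j)$ crosses a large tile of its family. Let $b,b'$ be given by (c) for these two balls. The witness property gives an $a_3\in B(L_j)$ with $ga_1a_2a_3\in bS_jU_j$ and $ha_1a_2a_3\in b'S_jU_j$. The corresponding points of $bS_j$ and $b'S_j$ are centers of tiles, by (c) and the choice of $\ell_j$.
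\end{proof}

The closed subsets of $G$, with the Fell topology and left translations, form a metrizable flow. Let $Y$ be the set of all limits of sequences $g_i^{-1}Z_{n_i}$ with $n_i\to\infty$. This is a subflow.

Let $Z,Z'\in Y$. Passing to limits in Lemma~\ref{lem:meet} and using (b), we find $p_j,p_j'\in G$ with $p_j^{-1}p'_j\in U_j^2$ such that $p_j^{-1}Z$ and $p_j'^{-1}Z'$ both agree with $P_j$ on the interior of $B(r_j)$. Along a subsequence, $p_j^{-1}Z$ and $p_j^{-1}Z'$ therefore have the same limit. So $Y$ is proximal.

The case $j=0$ shows that every $Z\in Y$ is non-empty, and (a) shows that it is $r_0$-separated. A minimal subflow of $Y$ thus contains a set $Z\ni e$. The stabilizer of $Z$ is contained in $Z$, so it meets $B(r_0)$ only in the identity. Since $r_0$ was arbitrary, $\partial_pG$ has points whose stabilizers meet any given ball trivially.

Le Boudec and Tsankov~\cite{LT} proved that the stabilizer map, with values in the Chabauty space, is continuous on the universal irreducible extension of any flow. For $\partial_pG$ this extension is again minimal and proximal, so it is $\partial_pG$ itself. The stabilizers of the points of $\partial_pG$ therefore form a minimal set in the Chabauty space. This set contains the trivial subgroup, so it contains nothing else. \qed

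\subsection{Proof of Proposition~\ref{prop:thin}}
We use three known facts.
\begin{enumerate}
\item[(A)] In a locally compact group, the commutator of two bounded elements lies in a compact normal subgroup~\cite{Wa,WY}.
\item[(B)] Tree groups, compact groups and the groups $\R^a\times\Z^b$ are compactly presented, and this property is closed under extensions. If $G$ is compactly generated and $G/M$ is compactly presented, then $M$ is generated by the conjugates of a compact set~\cite[Chapter 8]{CH}.
\item[(C)] Let $(M_i)$ be a directed family of closed normal subgroups of a compactly generated group, and let $M$ be the closure of its union. Then there are an index $i$ and a closed normal subgroup $M_i\leq K\leq M$ such that $K/M_i$ is compact and $M/K$ is discrete~\cite[Theorem 3.3]{RW}.
\end{enumerate}

Call a closed normal subgroup $M$ {\em bad} if $G/M$ fails the conclusion of the proposition, and suppose that the trivial subgroup is bad. Let $M$ be the closure of the union of a chain $(M_i)$ of bad subgroups. If $M$ is not bad, then by (B) it is generated by the conjugates of a compact set. With $K$ as in (C), the open subgroups $M_jK$ exhaust $M$, so $M=M_jK$ for some $j\geq i$. Then $M/M_j$ is compact, and so $M_j$ is not bad either. This contradiction shows that $M$ is bad. By Zorn's lemma there is a maximal bad subgroup; let $H$ be the corresponding quotient of $G$.

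The group $H$ is neither trivial nor a tree group, so by hypothesis it has a bounded element $k\neq e$. By maximality, $H$ has no non-trivial thin normal subgroup, and in particular no non-trivial compact one. By (A), the closed subgroup $A$ generated by the conjugates of $k$ is abelian. It is compactly generated, and its largest compact subgroup is normal in $H$, so $A\cong\R^a\times\Z^b$. The conjugacy class of $k$ is a bounded invariant spanning subset of $\R^{a+b}$. Hence $H$ acts on $A$ through a relatively compact group of automorphisms, and $A$ is thin. This is a contradiction. \qed

\end{document}
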